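# Universality, chaos and aperiodicity in polygonal symplectic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that symplectic billiards in convex polygons is universal: every area-preserving map that cuts a rectangle into finitely many rectangles, rescales them along the axes and reassembles them is a first return map of such a billiard. In particular, there is a convex lattice polygon in which periodicity of an orbit is undecidable. We also give a convex quadrilateral whose billiard is ergodic with positive entropy. We give a non-convex pentagon with no periodic orbit, answering a question of Albers, Lander and Westermann. Finally, we disprove Schwartz's conjecture on symplectic tiling billiards in rotated square grids.

## 1. Introduction

Let P be a polygon, oriented counterclockwise, and let t_x be the direction of the side containing a non-vertex point x ∈ ∂P. The *phase space* consists of the pairs (x,y) with det(t_x,t_y) > 0. The *symplectic billiard map* is T(x,y) = (y,z), where z is the first boundary point on the ray from x in direction t_y. It is undefined if z is a vertex. Pairs with negative determinant give the same trajectories, reversed.

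The map T preserves the area form for which the product of sides with edge vectors e, e′ has area det(e,e′). See [AT, ABSST], and [ALW] for non-convex polygons. Schwartz's symplectic tiling billiards [S] applies the same rule to a pair of tilings, with particles crossing the edges.

### Previous results

- Albers and Tabachnikov [AT] proved that all orbits in regular polygons and trapezoids are periodic. Further such polygons appear in [ABSST], whose Question 7.1 asks whether every convex polygon has a periodic orbit.
- Albers, Lander and Westermann [ALW] proved that an open set of quadrilaterals have an isolated periodic orbit. They also found a *pair* of polygons whose two-table billiard has no periodic orbit. They left open whether a single polygon, convex or not, can have none.
- Generic smooth strongly convex tables have positive topological entropy [BBG]. To my knowledge, no single table, smooth or polygonal, was known to be ergodic or to have positive entropy with respect to area. Tabachnikov proposed the stadium as a chaotic candidate [B+].
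- Schwartz [S, Conjecture 2.1] conjectured that, for two square grids at angle arctan(3/4), all orbits are bounded and attracted to a limit cycle. He asked which rational rotations support bounded orbits and which support unbounded ones. Daly and Lander [DL] constructed divergent orbits for certain non-Euclidean affine tilings.

For comparison, Euclidean billiards in a polygon always has zero entropy [K]. Periodic orbits always exist for polygonal outer billiards (Culter, see [T]), and a recent preprint asserts the same for Euclidean polygonal billiards [F]. Euclidean billiards can simulate Turing machines on non-polygonal tables [MR].

### New results

A *block map* of a rectangle Q is given by two finite partitions {R_i} and {R′_i} of Q into axis-parallel rectangles, with area R_i = area R′_i. It takes R_i onto R′_i by

(x,y) ↦ (λ_i x + b_i, y/λ_i + c_i), with λ_i > 0.

It is *rational* if all corners are rational. Block maps include all baker's maps, all rectangle exchanges, and the product of any interval exchange with the identity.

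**Theorem 1 (universality).** For every block map f there are a convex polygon P and a rectangle Σ in its phase space with the following property. In affine coordinates on Σ, the first return map of T to Σ equals f outside finitely many horizontal and vertical segments. The return time is bounded. If f is rational, P can be taken to be a lattice polygon, the coordinates rational, and both can be computed from f.

Thus f is realized exactly, on an invariant set of positive area.

**Corollary 2.** There is a convex lattice polygon for which no algorithm decides whether a given rational phase point is periodic.

The next two theorems describe the whole phase space of explicit tables. Let φ = (1+√5)/2.

**Theorem 3 (a chaotic convex quadrilateral).** The symplectic billiard in the kite with vertices (0,0), (1,0), (φ²,φ²), (0,1) is ergodic with respect to normalized area, and its entropy is

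√5 log φ / (7 + 3√5).

The map T² has two ergodic components, and both are Bernoulli. The periodic orbits are hyperbolic and dense. Every nearby quadrilateral has a horseshoe.

**Theorem 4 (no periodic orbits).** For irrational α ∈ (0,1), the pentagon with vertices

(α,0), (2,0), (0,2), (0,1−α), (α,1−α)

has no periodic orbit. There are also heptagons whose billiard is ergodic and has no periodic orbit.

This answers the question of [ALW]. These polygons are not convex, and the convex question of [ABSST] remains open.

**Theorem 5 (rotated grids).** Play symplectic tiling billiards on two square grids whose angle is not a multiple of π/4. Every infinite nearest-neighbor walk on the vertices of the first grid is followed, within bounded distance, by the first particle of some orbit. There are unbounded orbits, periodic orbits, and bounded orbits that are not attracted to any periodic orbit.

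So both assertions of Schwartz's conjecture fail, and every such angle supports both bounded and unbounded orbits.

## 2. Proof of universality

We first find polygons with an explicit return map. We then express f as a network of quarter turns, and build the network into the roof of such a polygon.

### 2.1. Polygons with two parallel walls

Let u: [0,1] → ℝ be concave, piecewise linear and strictly increasing, with u(0) = 0. For H > 0, consider the convex polygon

P = {(ξ,η) : 0 ≤ ξ ≤ 1, 0 ≤ η ≤ H + u(ξ)}.

Write x̂ = (x, H+u(x)) for the roof point over x. Write ⟨x,y⟩ for the phase point (x̂, (y,0)).

**Lemma 6.** Suppose x, y ∈ (0,1) are not break points of u. Put a = u′(y), and assume that u(x) < a and (H+u(x))/a ∉ ℤ. Then the next point of the form ⟨·,·⟩ on the orbit of ⟨x,y⟩ is ⟨y,z⟩, where

z ≡ −(H + u(x))/a (mod 1).

*Proof.* Since u is increasing, the trajectory begins

x̂, (y,0), (1,r), ŷ, with r = H + u(x).

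The next ray leaves (1,r) in direction (−1,−a). It meets the line ξ = 0 at height r − a < H.

If r > a, this point is on the left wall, and by convexity the trajectory continues

(0, r−a), (y,0), (1, r−a), ŷ.

This is the same situation with r reduced by a. Eventually 0 < r < a. The ray then meets the floor at (1 − r/a, 0), giving the phase point ⟨y, 1 − r/a⟩. ∎

### 2.2. Networks

The *normalized coordinates* on an axis-parallel rectangle are obtained by translating and rescaling its two axes so that it becomes the unit square. Let J(s,t) = (t, 1−s) be the quarter turn of the unit square.

A *network* is a finite directed graph with positive edge weights m_σ. At each vertex v, the incoming weights and the outgoing weights must have the same sum m_v > 0. The incoming edges at v are given a linear order, and so are the outgoing edges.

Attach a unit square, called a *box*, to each vertex v. Cut it in two ways:

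- into horizontal strips of heights m_σ/m_v, one for each outgoing edge, ordered from bottom to top;
- into vertical strips of widths m_σ/m_v, one for each incoming edge, ordered from left to right.

The *network map* sends the interior of the horizontal strip of σ onto the interior of the vertical strip of σ. In the normalized coordinates of the two strips it is J.

Given a block map f, let 𝒢 be the grid partition of Q obtained by extending all sides of the R_i. Let 𝒢′ be the grid obtained by extending all sides of the rectangles f(C), for C ∈ 𝒢. Call p ∈ Q *regular* if p is interior to a cell of 𝒢 and f(p) is interior to a cell of 𝒢′.

**Lemma 7.** There is a network with a vertex o having one incoming edge, such that the first return map to the box of o equals f at all regular points. If f is rational, so are the weights.

*Proof.* Define partitions 𝒫_k of Q, indexed by k ∈ ℤ/8:

| k | 𝒫_k |
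|---|---|
| 0 | {Q} |
| 1 | the rows of 𝒢 |
| 2 | 𝒢, identified by f with f(𝒢) |
| 3 | f(𝒢), cut along the horizontal lines of 𝒢′ |
| 4 | 𝒢′ |
| 5 | the columns of 𝒢′ |
| 6, 7 | {Q} |

At level 2, use 𝒢 when comparing with level 1, and f(𝒢) when comparing with level 3. This identification preserves areas and normalized coordinates.

Passing from 𝒫_k to 𝒫_{k+1} makes or erases only horizontal cuts if k is even, and only vertical cuts if k is odd.

Take one vertex for each k and each R ∈ 𝒫_k. Identify R with its box by normalized coordinates followed by J^k. If R ∈ 𝒫_k and R′ ∈ 𝒫_{k+1} overlap, join them by an edge of weight area(R∩R′).

The rectangle R∩R′ is a horizontal strip in the box of R and a vertical strip in the box of R′. Order the edges as these strips are ordered. In the normalized coordinates of the strips, the identity map of R∩R′ is J^{k+1}J^{−k} = J.

So the network map advances the level and keeps the underlying point of Q, apart from the application of f at level 2. Let o be the vertex at level 0. ∎

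Now subdivide every edge into five edges σ₀,…,σ₄ of the same weight, by inserting four new vertices v₁,…,v₄. Since J⁵ = J, the return map to o is unchanged. From now on we use this subdivided network.

### 2.3. Conditions for realizing a network

We will assign to each edge σ its own side S_σ of the graph of u, with slope a_σ. At each vertex v we require the following.

- The sides of the incoming edges, in order from left to right, form an arc A_v. Write its range of heights as [h_v, h_v + X_v].
- The sides of the outgoing edges, in order from left to right, form an arc B_v. Write its range of abscissas as [q_v − Y_v, q_v].

For each edge σ: v → w we also require:

**(a)** S_σ has width Y_v m_σ/m_v and height X_w m_σ/m_w.

**(b)** a_σ = X_v/Y_w.

**(c)** a_σ > 1, and u < 1 on S_σ.

**(d)** (H + h_v)/a_σ + q_w ∈ ℤ.

Suppose these conditions hold. Let Σ_v be the set of ⟨x,y⟩ with x under A_v and y under B_v. These sets have disjoint interiors, because each side belongs to only one B_v. Identify Σ_v with the box of v by

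s = (u(x) − h_v)/X_v, t = (y − q_v + Y_v)/Y_v.

By (a), the point (s,t) is in the horizontal strip of σ: v → w exactly when y is under S_σ. By (c), Lemma 6 applies, and the next point is ⟨y,z⟩. By (b) and (d),

z ≡ −(H + h_v + sX_v)/a_σ ≡ q_w − sY_w (mod 1).

The last number lies in (0,1). This verifies the non-integrality hypothesis of Lemma 6 and gives z = q_w − sY_w.

Hence ⟨y,z⟩ ∈ Σ_w, and its second coordinate is 1 − s. Its first coordinate is (u(y) − h_w)/X_w. This is an increasing affine function of t, and by (a) it runs exactly across the vertical strip of σ.

Therefore the first return map to ⋃Σ_v is the network map. The arc A_o is a single side, so Σ_o is a product of two boundary segments and (s,t) are affine coordinates on it. By Lemma 7, the return map to Σ = Σ_o is f at every regular point. Each return consists of 40 applications of Lemma 6, each of bounded duration.

It remains to satisfy (a)–(d).

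### 2.4. Constructing the roof

**Shapes of the sides.** For any positive numbers ε and x_v, put

X_v = εx_v, Y_v = εm_v/x_v,

and define the width and height of S_σ by (a). Then

a_σ = x_v x_w/m_w = X_v/Y_w,

so (b) holds automatically. The widths in B_v sum to Y_v, and the heights in A_v sum to X_v, as required.

**Slopes.** Set x_v = 1 at the original vertices. Consider an original edge v → w of weight m, and write x_i for x_{v_i}. Its five sides have slopes

a₀ = x₁/m, a₁ = x₁x₂/m, a₂ = x₂x₃/m, a₃ = x₃x₄/m, a₄ = x₄/m_w.

We may therefore choose a₀, a₁, a₃, a₄ freely, independently for each original edge. The remaining slope is

a₂ = a₁a₃/(m_w a₀a₄).

Group the sides into *pieces*. The pieces are the arcs A_v and B_v of the original vertices, and the individual sides S_{σ₁}, S_{σ₂}, S_{σ₃}. Every side is in exactly one piece.

Give the arcs of the original vertices pairwise disjoint open subintervals of (1,2). Choose the slopes in each arc from its interval, strictly decreasing from left to right. This chooses all the a₀ and a₄. Then take all the a₁ and a₃ so large that a₁, a₂, a₃ > 2.

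These requirements define a nonempty open set of free slopes. Up to nonzero constant factors, the numbers 1/a_σ are distinct Laurent monomials in the free slopes. Each nontrivial rational linear relation among them therefore holds only on a null set. So we can choose the slopes such that

*the numbers 1/a_σ are linearly independent over ℚ.*

In particular the slopes are distinct, and different pieces have disjoint ranges of slopes.

**Convex position.** Arrange the pieces in order of decreasing slope. Join them into a chain starting at the origin, with an extra connecting segment before, between and after the pieces. Give the connectors positive slopes such that the slope strictly decreases along the whole chain.

Take ε and the connectors small enough that the chain lies in [0,1)². Then extend the last connector to abscissa 1. The result is the graph of a function u satisfying (a)–(c).

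All the relevant inequalities are strict. Hence there is δ > 0 with the following property. If the pieces are translated independently by at most δ in each coordinate, and the connectors are redrawn, then u is still concave and strictly increasing, and (a)–(c) still hold.

**The congruences.** By Kronecker's theorem, the ray H ↦ (H/a_σ)_σ, H > 0, is dense modulo the integer lattice. Choose H so that every condition (d) holds with error less than δ/(2 max a_σ).

Along each original edge, remove the five errors by these translations:

| Condition (d) for | Quantity adjusted | Translation |
|---|---|---|
| σ₀ | q_{v₁} | S_{σ₁} horizontally |
| σ₁ | q_{v₂} | S_{σ₂} horizontally |
| σ₂ | q_{v₃} | S_{σ₃} horizontally |
| σ₃ | h_{v₃} | S_{σ₂} vertically |
| σ₄ | h_{v₄} | S_{σ₃} vertically |

Among the numbers h_v and q_v, each translation changes only the listed one. That number occurs in only one condition (d), since a new vertex has one incoming and one outgoing edge. Every translation is smaller than δ/2. So (a)–(d) now hold exactly.

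**Rationality.** Suppose the weights are rational. Just before the last step, perturb the free slopes, ε, H, u(1) and the positions of the pieces to rational values. A small enough perturbation preserves all the strict inequalities, including the error bounds.

The final translations are then rational. So P has rational vertices, and a dilation makes it a lattice polygon. All our conditions can be checked exactly on rational data, so an enumeration of such data finds a solution. This proves Theorem 1. ∎

### 2.5. Proof of Corollary 2

We use Moore's encoding of Turing machines by planar maps [M], and the standard device of running a halted machine backwards (see [KO]).

By [Be, MSG], there is a reversible one-tape Turing machine whose halting problem on finite inputs is undecidable and whose initial state is the target of no instruction. Each instruction changes the state and either rewrites the scanned symbol or moves the head. Determinism and reversibility mean that distinct instructions have disjoint domains and disjoint ranges.

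Number the states 0,…,n−1, and number the tape symbols, including the blank, 1,…,β−2. Consider state j and tape (c_i), with the head at 0. Encode this configuration in base β as

(j + 0.c₋₁c₋₂…, 0.c₀c₁…) ∈ Q₀ = [0,n] × [0,1].

A rewriting instruction translates a rectangle. A moving instruction acts on β rectangles, with linear part diag(1/β, β) or its inverse. So the machine defines a piecewise affine bijection f₀: D → D′ between finite unions of rectangles in Q₀.

Place two copies Q₀ × {+} and Q₀ × {−} side by side, and define

- f(p,+) = (f₀p, +) if p ∈ D, and f(p,+) = (p,−) otherwise;
- f(p,−) = (f₀⁻¹p, −) if p ∈ D′, and f(p,−) = (p,+) otherwise.

This is a rational block map. All lines of its grids 𝒢 and 𝒢′ have coordinates in ℤ[1/β]. Encoded configurations avoid the digits 0 and β−1, so none of their coordinates lies in ℤ[1/β]. They are therefore regular.

A finite input gives a rational point p ∉ D′. If the machine halts, the orbit of (p,+) runs the computation, retraces it, and closes. Otherwise it stays in the + copy and never returns to the initial state.

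So (p,+) is periodic exactly when the machine halts. The same holds for the corresponding rational phase point of the polygon constructed above. ∎

## 3. Proof of Theorem 3

Put g = 1/φ, so that g + g² = 1. Starting at the origin, the edge vectors of the kite are

e₁ = (1,0), e₂ = (φ,φ²), e₃ = (−φ²,−φ), e₄ = (0,−1).

The phase space consists of six rectangles:

| Sides | 12 | 23 | 34 | 41 | 31 | 42 |
|---|---|---|---|---|---|---|
| Area | φ² | φ³ | φ² | 1 | φ | φ |

The total area is 6φ + 4 = 7 + 3√5. This list of allowed pairs shows that every infinite trajectory visits the rectangle 23.

Write i(t) for the point at fraction t along side i. The projections parallel to the four sides are:

| Direction | Projections |
|---|---|
| e₁ | 3(t) ↦ 2(1−gt); 4(t) ↦ 2(g²(1−t)) |
| e₂ | 1(t) ↦ 3(g(1−t)); 4(t) ↦ 3(1−g²t) |
| e₃ | 2(t) ↦ 1(1−φ²t) if t < g²; 2(t) ↦ 4(φ(1−t)) if t > g² |
| e₄ | 3(t) ↦ 2(1−φt) if t < g; 3(t) ↦ 1(φ²(1−t)) if t > g |

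Composing them gives the first return of (2(s), 3(t)) to the rectangle 23:

| Branch | Domain | Sides visited | Image of (s,t) | Time |
|---|---|---|---|---|
| I | s < g² | 2,3,1,2,3 | (1−gt, φs) | 3 |
| II | s > g², t < g | 2,3,4,2,3 | (1−φt, 1−g(1−s)) | 3 |
| III | s > g², t > g | 2,3,4,1,2,3 | (gs−g³, φt−1) | 4 |

Let Y be the part of the rectangle 23 where t > g. Branch III maps onto (0,g²) × (0,g), which lies in the domain of I. Branch I maps onto the domain of II. Branch II maps onto Y.

Consequently every infinite orbit visits Y. A point of Y returns to Y either by I, II in 6 steps, or by III, I, II in 10 steps.

On Y use the coordinates s and r = φ²(1−t), both in (0,1). The return map is

F(s,r) = (1 − φ²s, 1 − g²r) for s < g²,

F(s,r) = (φ(1−s), g(1−r)) for s > g².

Call these two branches A and B. They take two full vertical strips onto the two full horizontal strips r > g and r < g. Thus F is a baker's map. Its coding by A and B is an isomorphism with the Bernoulli shift with probabilities (g², g).

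As a check, Y has area φ, so the tower over Y has area φ(6g² + 10g) = 6φ + 4. This is the area of the whole phase space.

**Ergodicity and entropy.** It follows that T is isomorphic to a Markov shift on 16 states. It runs through a path of 6 states or a path of 10 states, and then chooses the next path independently with probabilities g² and g.

This chain is irreducible and has period gcd(6,10) = 2. So T is ergodic, and T² is a mixing finite-state Markov shift on each of two components. Such shifts are Bernoulli [FO].

The entropy of F is (2g² + g) log φ. Abramov's formula gives

h(T) = φ(2g² + g) log φ / (6φ + 4) = √5 log φ / (7 + 3√5).

**Periodic orbits.** Every bi-infinite word in A and B determines a unique orbit of the two branches, extended to the closed strips.

If s ∈ {0, g², 1} at some time, then s alternates between 0 and 1 afterwards, and the word eventually alternates. If r ∈ {0,1} at some time, the word alternates in the past. Every other word gives a billiard trajectory that avoids the vertices.

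In particular, every periodic word except …ABAB… gives a periodic orbit, and these orbits are dense. Every periodic orbit visits Y and is therefore hyperbolic.

**Nearby quadrilaterals.** Consider the words made of blocks AA and BB. They form a compact set, so their trajectories stay a positive distance from the vertices.

For a nearby quadrilateral, extend the sides to lines. The side sequences of A and B have even length. They therefore define two diagonal affine maps close to the branches of F, which expand s and contract r.

For each word, these maps have a unique bounded orbit. It is given by geometrically convergent series, so it depends continuously on the quadrilateral, uniformly in the word. For a small perturbation, all its points still lie in the interiors of the actual sides. By convexity it is a true trajectory. So the full shift on the blocks AA and BB persists. ∎

## 4. Proof of Theorem 4

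Choose 0 = α₀ < α₁ < … < α_d = 1. From the triangle with vertices (0,0), (2,0), (0,2), remove the rectangles

[0,α_i) × [0,1−α_i), 1 ≤ i ≤ d−1.

This leaves a polygon with 2d+1 sides. For d = 2 and α₁ = α it is the pentagon of the theorem.

Its oriented sides have only three directions: east (1,0), northwest (−1,1) and south (0,−1). The condition det(t_x,t_y) > 0 forces every trajectory to visit these three types of side in that cyclic order.

Index a trajectory (p_n) so that p₀ is on an eastward side. Then p₂ is reached from p₀ by moving northwest, p₄ from p₂ by moving east, and p₆ from p₄ by moving south. So p₆ depends only on p₀.

The eastward sides are parametrized by the abscissa x ∈ (0,2). Let ψ be the map p₀ ↦ p₆ in this coordinate.

If α_{i−1} < x < α_i, then p₀ = (x, 1−α_i) and p₂ = (α_{i−1}, 1 − α_i − α_{i−1} + x). If 1 < x < 2, then p₀ = (x,0) and p₂ = (0,x). In both cases the abscissa of p₆ is 2 minus the height of p₂. Hence

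ψ(x) = 1 + α_{i−1} + α_i − x on (α_{i−1}, α_i),

ψ(x) = 2 − x on (1,2).

So ψ exchanges (0,1) and (1,2). On (0,1), the map ψ² translates (α_{i−1}, α_i) onto (1−α_i, 1−α_{i−1}). It is the interval exchange E that reverses the order of the d intervals. Any periodic billiard trajectory gives a periodic point of E.

For d = 2, E is the rotation x ↦ x − α mod 1. For irrational α it has no periodic point. This proves the first assertion.

For d = 3, E is weakly mixing for almost every (α₁,α₂). This is due to Katok and Stepin and is a case of [AF]. Fix such parameters. Then E has no periodic orbit avoiding its discontinuities, since such an orbit would lie in an interval of periodic points.

Use the abscissas (x,y) of (p₀,p₁) as coordinates. The invariant area is dx dy, and

T³(x,y) = (y, ψ(x)).

This map cyclically permutes the four unit squares of (0,2)². The first return map of T to (0,1)² is therefore T¹² = E × E, which is ergodic by weak mixing. Every infinite orbit visits this square, so T is ergodic. ∎

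## 5. Proof of Theorem 5

We recall the rule from [S]. Each grid carries a particle, which is an interior point of an edge together with a choice of adjacent cell that it faces. The particles move alternately. The moving particle crosses the cell it faces, parallel to the edge containing the other particle, and then faces the next cell.

By symmetry we may assume that both grids have unit cells and that the second is the first rotated by θ ∈ (0,π/4). Put τ = tan θ.

Call the particles *aligned* if their edges make angle θ, and *crossed* if they make angle π/2 − θ. Let s be the distance from the first particle to the endpoint of its edge on its right.

Place that particle at (0,s), facing east. It moves in direction (τ,−1) if the particles are aligned, and in direction (1,τ) if they are crossed. This gives three rules:

| Before | Move | Coordinate | After |
|---|---|---|---|
| aligned | quarter turn about the right endpoint | s ↦ τs | crossed |
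| crossed, s < 1−τ | straight to the opposite edge | s ↦ s + τ | crossed |
| crossed, s > 1−τ | quarter turn about the left endpoint | 1−s ↦ (1−s)/τ | aligned |

The second particle obeys the mirror-image rules. Let w be its distance to its right endpoint. When the particles are crossed and w < τ, it turns about that endpoint and w ↦ w/τ. When they are crossed and w > τ, it goes straight and w ↦ w − τ.

Fix k₀ with τ^{k₀} < 1 − τ. Suppose the particles are crossed, the first is about to move, s < 1−τ, and τ^{k+1} < w < τ^k for some k ≥ k₀. The rules give the following *round*:

1. The first particle goes straight.
2. The second and first particles alternately make k right turns each.
3. The second particle goes straight.

The particles are then crossed again, the first is about to move, and

(s,w) ↦ (τ^k(s+τ), τ^{−k}w − τ).  (∗)

The new value of s is again less than 1−τ.

The inverse branch w ↦ τ^k(w+τ) is a contraction from [0,1−τ] onto [τ^{k+1},τ^k], which lies in (0,1−τ). By nested intervals, every sequence k₁, k₂, … of integers at least k₀ determines a value of w. All its successive images lie in (0,1−τ), so the required inequalities are strict. Thus every such sequence of rounds occurs along an actual orbit.

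Let V be the right endpoint of the first particle's edge, and let n be the unit normal in the direction it faces. A round replaces V by V + n and rotates n clockwise by kπ/2. The residues k_j mod 4 are arbitrary. Hence V can follow any nearest-neighbor walk, and in particular an unbounded one.

Next take all k_j equal to some k not divisible by 4, and start at the fixed point of (∗). Each round moves each particle by a fixed rigid motion with rotational part −kπ/2. The orbit closes after four rounds.

Finally, take a sequence that is not eventually periodic and uses two values of k, both congruent to 2 mod 4. Both particles reverse direction in each round, so the orbit is bounded. Since the k_j are bounded, it stays a positive distance from the vertices. If it converged to a periodic orbit, its sequence of edges would be eventually periodic, and so would (k_j). So it is not attracted to any periodic orbit. ∎

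In the case of Schwartz's conjecture, τ = 3/4. Taking k = 8 and s = w = 19683/235900 gives a fixed point of (∗). Along this orbit each particle advances one cell in a fixed direction in every round.
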